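\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of symmetry breaking for toral actions]
{A short proof of symmetry breaking for toral actions in simple
mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Birtea, Puta, Ratiu, and
Tudoran on the bifurcation of relative equilibria with trivial isotropy
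from relative equilibria with toral symmetry. The Lyapunov--Schmidt
reduction is replaced by the inversion of one rescaled matrix. No
regularity of the momentum is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the loss of symmetry along branches of
relative equilibria of a simple mechanical system with compact symmetry
group $G$. Let $q_e$ be a symmetric configuration whose isotropy group
lies in a maximal torus with Lie algebra $\ft$, and suppose that the
space $\ft\cdot q_e$ consists of relative equilibria. Birtea, Puta,
Ratiu, and Tudoran \cite[Theorem 5.17]{bprt} attach to these data a
system of equations, each nondegenerate solution of which yields a
family of branches that leave $\ft\cdot q_e$ and have trivial isotropy.
Our aim is a short and complete proof of their theorem.

In outline, one looks for relative equilibria with base point
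$q=\operatorname{Exp}_{q_e}(\tau v)$, where $v$ is normal to the orbit
of $q_e$, and with momentum $\beta=\mu_1+\tau\mu_2+\tau^2\vartheta$.
There are two difficulties. The first is that the velocity
$\zeta=\II(q)^{-1}\beta$ must be extended smoothly to $\tau=0$, where the
locked inertia tensor $\II$ is singular. In \cite{bprt} this is done by
a two-step Lyapunov--Schmidt reduction, for $v$ outside an exceptional
set. We observe instead that the rows of $\II(q)$ belonging to the
isotropy algebra are divisible by $\tau^2$, and that the matrix obtained
by dividing them is always invertible. The properties of the amended
potential then follow from its first variation, with no need to compute
any derivative of $\zeta$.

The second difficulty is that the system has $\dim\ft$ fewer equations
than the condition for a relative equilibrium. In \cite{bprt} the
missing ones are supplied by Corollary 5.14, which assumes that the
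isotropy algebra of $\beta$ is $\ft$. That assumption is not among the
stated hypotheses of the theorem, and for $\tau\neq0$ it forces
$\mu_2=0$. We do not use it. We solve for $[\zeta,\beta]\in\ft$ and show
that the nondegeneracy hypothesis itself then gives $[\zeta,\beta]=0$.

The blow-up of the amended potential is due to Hern\'andez-Gardu\~no and
Marsden \cite{hm}, who treated circle isotropy. From \cite{bprt} we keep
the splitting of the Lie algebra, the form of $\beta$, the final appeal
to the implicit function theorem, and the idea of telling branches apart
by their momenta. The inclusion in Proposition \ref{base} is credited
there to Montaldi. The idea of asking for regularity of the
velocity--momentum pair, rather than of either member, comes from work
on free actions by Patrick \cite{p} and Patrick and Roberts \cite{pr}.
Slice computations at symmetric configurations also appear in
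\cite{rss,ro}, and other approaches to bifurcation from symmetric
relative equilibria are developed in \cite{clor,mro}. The proof below
relies on none of these papers.

Standard material on mechanical systems and on group actions is
collected in \S\ref{mechanics} and \S\ref{actions}, together with an
elementary lemma on commutators. The regularization is carried out in
\S\ref{regularization}, which ends with the main result, Theorem
\ref{main}.

\section{Mechanical systems and their relative equilibria}
\label{mechanics}

Here we fix notation and record three classical facts; see
\cite{marsden}.

\subsection{Simple mechanical systems with symmetry}
A {\bfi simple mechanical $G$-system\/} is a Riemannian manifold
$(Q,\lla\cdot,\cdot\rra)$ with an isometric action of a Lie group $G$ and
a smooth invariant potential $V$. Its {\bfi motions\/} are the solutions
of $\nabla_{\dot q}\dot q=-\operatorname{grad}V$. We take $G$ compact and
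identify its Lie algebra $\fg$ with $\fg^*$ by an
$\operatorname{Ad}$-invariant inner product $\langle\cdot,\cdot\rangle$.
We write $\xi_Q$ for the infinitesimal generator of $\xi\in\fg$, and
$\mathfrak h\cdot q=\{\xi_Q(q)\mid\xi\in\mathfrak h\}$ for
$\mathfrak h\subset\fg$. The {\bfi momentum map\/} $\mathbf J:TQ\to\fg$
and the {\bfi locked inertia tensor\/} are given by
\[
\langle\mathbf J(w_q),\eta\rangle=\lla w_q,\eta_Q(q)\rra,
\qquad \II(q)\xi=\mathbf J(\xi_Q(q)).
\]
The map $\mathbf J$ is equivariant. The endomorphism $\II(q)$ of $\fg$ is
symmetric, and its kernel is the isotropy algebra $\fg_q$.

\subsection{Relative equilibria}
A vector $w_q\in TQ$ is a {\bfi relative equilibrium\/} if the motion
with initial velocity $w_q$ is $t\mapsto\exp(t\xi)\cdot q$ for some
$\xi\in\fg$. In terms of the {\bfi augmented potential\/}
$V_\xi(q)=V(q)-\frac12\langle\II(q)\xi,\xi\rangle$,
\begin{equation}\label{criterion}
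t\mapsto\exp(t\xi)\cdot q\ \text{ is a motion}
\quad\Longleftrightarrow\quad \dd V_\xi(q)=0 .
\end{equation}
Indeed, the Killing field $X=\xi_Q$ satisfies
$\nabla_XX=-\frac12\operatorname{grad}\|X\|^2$, and its flow preserves
$V_\xi$. The symbol $\dd$ always denotes the differential in $q$ alone.

Differentiating $V_{\operatorname{Ad}_g\xi}(g\cdot q)=V_\xi(q)$ at $g=e$
gives
\begin{equation}\label{orbit}
\dd V_\xi(q)(\eta_Q(q))=\langle[\xi,\II(q)\xi],\eta\rangle,
\qquad \xi,\eta\in\fg .
\end{equation}

Where $\II(q)$ is invertible, the {\bfi amended potential\/} of
$\beta\in\fg$ is
$V^\beta(q)=V(q)+\frac12\langle\beta,\II(q)^{-1}\beta\rangle$. Since
$\delta(\II^{-1})=-\II^{-1}(\delta\II)\II^{-1}$, its first variation in
$(q,\beta)$ is
\begin{equation}\label{variation}
\delta\big(V^\beta(q)\big)
=\dd V_\zeta(q)(\delta q)+\langle\zeta,\delta\beta\rangle,
\qquad\text{where }\zeta=\II(q)^{-1}\beta .
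\end{equation}

\section{Some facts on compact group actions}
\label{actions}

We use the root decomposition, the conjugacy theorem for maximal tori,
and the tube theorem in the forms stated below; see
\cite[Chapters 2 and 3]{dk}.

\subsection{Maximal tori}
Let $\mathbb T\subset G$ be a maximal torus with Lie algebra $\ft$. Put
$\fk_2=[\fg,\ft]=\ft^\perp$ and let $\Pi_2$ be the orthogonal projection
onto $\fk_2$. This space is the orthogonal sum of real planes
$\fg_\alpha\cong\mathbb C$, indexed by the positive {\bfi roots\/}
$\alpha\in\ft^*\setminus\{0\}$. For $\xi\in\ft$, the operator
$\operatorname{ad}_\xi$ acts on $\fg_\alpha$ as multiplication by
$i\alpha(\xi)$. An element of $\ft$ on which no root vanishes is
{\bfi regular\/}; its centralizer in $\fg$ is $\ft$. Every $z\in\fg$ is
conjugate to an element of $\ft$, so $\dim[z,\fg]\le\dim\fk_2$.

\begin{lemma}\label{commutator}
Let $a,b\in\ft$, and suppose that no root vanishes on both. For
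$(x,y)\in\fg\times\fg$ close enough to $(a,b)$, the equation
$\Pi_2[x,y]=0$ implies $[x,y]=0$.
\end{lemma}

\begin{proof}
Choose $s\in\mathbb R$ with $a+sb$ regular; each root excludes at most
one value of $s$. Put $z=x+sy$. The map
$\Pi_2\circ\operatorname{ad}_z:\fg\to\fk_2$ is onto for $z=a+sb$, hence
for all nearby $z$. Since $\dim[z,\fg]\le\dim\fk_2$, the projection
$\Pi_2$ is then injective on $[z,\fg]$. This space contains
$[z,y]=[x,y]$.
\end{proof}

\subsection{Slices}
Fix $q_e\in Q$. Let $K=G_{q_e}$, with Lie algebra $\fk_0$, and let
$N=(\fg\cdot q_e)^\perp$, a $K$-invariant subspace of $T_{q_e}Q$.
\emph{We use the Riemannian exponential map to identify a small open
ball about $0$ in $T_{q_e}Q$ with a neighborhood of $q_e$.} In this chart
$q_e=0$, all tangent spaces are identified with $T_{q_e}Q$, and $K$ acts
linearly. Thus $\kappa_Q(q)=\kappa\cdot q$ is linear in $q$ for
$\kappa\in\fk_0$.

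Let $B$ be the intersection of the ball with $N$. The tube theorem says
that, if the ball is small enough, $[g,q]\mapsto g\cdot q$ is a
diffeomorphism of $G\times_KB$ onto an open subset of $Q$. Hence
$T_qQ=\fg\cdot q+N$ for $q\in B$, and
\begin{equation}\label{slice}
q\in B\ \text{ and }\ g\cdot q\in B\quad\Longrightarrow\quad g\in K .
\end{equation}

The vectors of $N$ with trivial $K$-isotropy form an open set
$N_{\{e\}}$, which is a principal $K$-bundle over $N_{\{e\}}/K$. Let
$\sigma:U\to N_{\{e\}}$ be a smooth section over an open set $U$. For
$v=\sigma(u)$ we have $N=\fk_0\cdot v\oplus\operatorname{Im}T_u\sigma$.
If $q=\tau v\in B$ with $\tau\ne0$, then $\fk_0\cdot v=\fk_0\cdot q$, and
therefore
\begin{equation}\label{span}
G_q=\{e\},\qquad T_qQ=\fg\cdot q+\operatorname{Im}T_u\sigma .
\end{equation}

\section{Regularization of the amended potential}
\label{regularization}

\subsection{The bifurcation problem}
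From now on $q_e$ is a {\bfi symmetric\/} point, that is,
$\fk_0\ne\{0\}$. We assume that $K\subset\mathbb T$ and that
\begin{center}
\textbf{(H)}\quad\emph{all vectors in $\ft\cdot q_e$ are relative
equilibria.}
\end{center}

\begin{proposition}\label{base}
For all $\xi\in\ft$ we have $\dd V_\xi(q_e)=0$. Moreover,
$\II(q_e)\ft\subset\ft$.
\end{proposition}

\begin{proof}
By \textbf{(H)}, the motion with initial velocity $\xi_Q(q_e)$ is
$\exp(t\xi')\cdot q_e$ for some $\xi'$, and
$\xi'-\xi\in\fk_0\subset\ft$. As $\ft$ is Abelian, this curve equals
$\exp(t\xi)\cdot q_e$, so \eqref{criterion} gives the first claim. Now
\eqref{orbit} yields $[\xi,\II(q_e)\xi]=0$. Thus $\II(q_e)\xi\in\ft$ for
regular $\xi$, and the regular elements span $\ft$.
\end{proof}

Let $\fk_1$ be the orthogonal complement of $\fk_0$ in $\ft$, so that
$\fg=\fk_0\oplus\fk_1\oplus\fk_2$, with orthogonal projections
$\Pi_0,\Pi_1,\Pi_2$. The operator $\II(q_e)$ is symmetric, has kernel
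$\fk_0$, and preserves $\ft$. It therefore restricts to an automorphism
$\widehat\II$ of $\fk_1$.

\subsection{The rescaled inertia tensor}
Fix a nonzero $\vartheta\in\fk_0$. For $\tau\in\mathbb R$, $u\in U$, and
$\mu=\mu_1+\mu_2\in\fk_1\oplus\fk_2$, put
\[
v=\sigma(u),\qquad q=\tau v,\qquad
\beta=\mu_1+\tau\mu_2+\tau^2\vartheta .
\]
We regard these as functions on the open set
$D=\{(\tau,u,\mu)\mid\tau\sigma(u)\in B\}$, which contains all points
with $\tau=0$. A smooth function $f$ on $D$ that vanishes at $\tau=0$ is
$\tau$ times a smooth function, namely
$\int_0^1(\partial_\tau f)(s\tau,u,\mu)\,ds$.

\begin{proposition}\label{velocity}
There is a smooth map $\zeta:D\to\fg$ with $\II(q)\zeta=\beta$. At
$\tau=0$ it satisfies $\zeta\in\widehat\II^{-1}\mu_1+\fk_0\subset\ft$.
\end{proposition}

\begin{proof}
For $\eta\in\fg$ and $\kappa\in\fk_0$,
\[
\langle\II(q)\eta,\kappa\rangle=\tau\,\lla\eta_Q(q),\kappa\cdot v\rra_q .
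\]
The inner product on the right vanishes at $\tau=0$, because
$\kappa\cdot v\in N$. Hence $\Pi_0\II(q)$ is divisible by $\tau^2$, and
\[
M=(\tau^{-2}\Pi_0+\Pi_1+\Pi_2)\,\II(q)
\]
extends smoothly to $D$. It satisfies
$\langle M\kappa,\kappa\rangle=\|\kappa\cdot v\|_q^2$ for
$\kappa\in\fk_0$.

For $\tau\neq0$, $M$ is invertible by \eqref{span}. Suppose that $\tau=0$
and $M\eta=0$. Then $\II(q_e)\eta=(\Pi_1+\Pi_2)M\eta=0$, so
$\eta\in\fk_0$. Thus $\|\eta\cdot v\|^2=\langle M\eta,\eta\rangle=0$, and
$\eta=0$ because $v$ has trivial isotropy. So $M$ is invertible on all
of $D$, and
\[
\zeta=M^{-1}(\vartheta+\mu_1+\tau\mu_2)
\]
is smooth. It solves $\II(q)\zeta=\beta$ for $\tau\ne0$, hence
everywhere. At $\tau=0$ this equation reads $\II(q_e)\zeta=\mu_1$, which
is the last claim.
\end{proof}

\subsection{The two auxiliary functions}

\begin{proposition}\label{auxiliary}
Let $F_0=V(q_e)+\frac12\langle\mu_1,\widehat\II^{-1}\mu_1\rangle$. There
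are unique smooth maps $F:D\to\mathbb R$ and $\cG:D\to\fk_2$ such that,
for $\tau\ne0$ and $\varsigma\in\fk_2$,
\begin{equation}\label{FG}
V^\beta(q)=F_0+\tau^2F,\qquad
\dd V^\beta(q)(\varsigma_Q(q_e))=\tau\langle\cG,\varsigma\rangle .
\end{equation}
Moreover,
\begin{equation}\label{equations}
\dd V_\zeta(q)\circ T_u\sigma=\tau\,\partial_uF,\qquad
\Pi_2[\zeta,\beta]=\tau\,\Gamma,
\end{equation}
where $\Gamma:D\to\fk_2$ is smooth and agrees with $\cG$ at $\tau=0$.
\end{proposition}

\begin{proof}
The smooth function $F_1=V(q)+\frac12\langle\beta,\zeta\rangle$ equals
$V^\beta(q)$ for $\tau\ne0$ and $F_0$ for $\tau=0$. By \eqref{variation}
and continuity,
\[
\partial_\tau F_1
=\dd V_\zeta(q)(v)+\langle\zeta,\mu_2+2\tau\vartheta\rangle,\qquad
\partial_uF_1=\tau\,\dd V_\zeta(q)\circ T_u\sigma .
\]
At $\tau=0$ we have $\zeta\in\ft$, so $\langle\zeta,\mu_2\rangle=0$ and,
by Proposition \ref{base}, $\dd V_\zeta(q)=0$. Hence
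$F_1=F_0+\tau^2F$ and $\dd V_\zeta(q)=\tau\Omega$, with $F$ and
$\Omega:D\to T^*_{q_e}Q$ smooth. This proves both formulas involving $F$.
Define $\cG$ and $\Gamma$ by
\[
\langle\cG,\varsigma\rangle=\Omega(\varsigma_Q(q_e)),\qquad
\langle\Gamma,\varsigma\rangle=\Omega(\varsigma_Q(q)),
\qquad\varsigma\in\fk_2 .
\]
They agree at $\tau=0$, and the two remaining formulas follow from
\eqref{variation} and \eqref{orbit}. Uniqueness holds by continuity.
\end{proof}

The formulas \eqref{FG} are those that define the functions called $F$
and $G$ in \cite[Theorems 5.15 and 5.16]{bprt}, written in our chart.
The spaces $\mathfrak m_i$ of that paper become $\fk_i$ under
$\fg^*=\fg$, and its $[v_{q_e}]$ and $\vartheta_1$ are our $u$ and
$\vartheta$. As there, using coordinates on $U$ and a basis of $\fk_2$,
we form the square matrix
\[
\Delta(u,\mu)=
\frac{\partial(\partial_uF,\ \cG)}{\partial(u,\mu_2)}(0,u,\mu).
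\]

\begin{lemma}\label{regular}
If $\Delta(u^0,\mu^0)$ is invertible, then no root vanishes on both
$\zeta^0=\zeta(0,u^0,\mu^0)$ and $\mu_1^0$.
\end{lemma}

\begin{proof}
Differentiating $\Pi_2[\zeta,\beta]=\tau\Gamma$ in $\tau$ gives
\[
\cG=[\zeta,\mu_2]+[\partial_\tau\zeta,\mu_1]\qquad\text{at }\tau=0;
\]
both brackets lie in $\fk_2$ because $\zeta,\mu_1\in\ft$. Suppose that
$\alpha(\mu_1^0)=0$, and fix $\tau=0$ and $\mu_1=\mu_1^0$. The second
bracket then has no $\fg_\alpha$-component. So, for all $(u,\mu_2)$, the
$\fg_\alpha$-component of $\cG$ is $i\alpha(\zeta)\mu_\alpha$, where
$\mu_\alpha$ is that of $\mu_2$. If also $\alpha(\zeta^0)=0$, the
derivative of this component at $(u^0,\mu_2^0)$ takes values in
$\mathbb R\,i\mu_\alpha^0$, a proper subspace of the plane $\fg_\alpha$.
Then $\Delta(u^0,\mu^0)$ is not onto.
\end{proof}

\subsection{The bifurcating branches}
Let $\pi:TQ\to(TQ)/G$ be the quotient map and put
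$\mathcal R_e=\pi(\ft\cdot q_e)$.

\begin{theorem}[{\cite[Theorem 5.17]{bprt}}]\label{main}
Assume \textbf{\upshape(H)}. Let
$p^0=(u^0,\mu_1^0+\mu_2^0)\in U\times(\fk_1\oplus\fk_2)$ satisfy
\[
1)\ \ \partial_uF(0,p^0)=0,\qquad
2)\ \ \cG(0,p^0)=0,\qquad
3)\ \ \Delta(p^0)\text{ is invertible}.
\]
Then there are a neighborhood $\mathcal V_0$ of $\mu_1^0$ in $\fk_1$ and
a continuous family of curves $\gamma_{p^0}^{\mu_1}:[0,1]\to(TQ)/G$,
$\mu_1\in\mathcal V_0$, with the following properties.
\begin{enumerate}
\item[\textbf{(a)}] Each $\gamma_{p^0}^{\mu_1}(t)$ is a class of relative
equilibria. For $t>0$ these have trivial isotropy and the class is not in
$\mathcal R_e$, whereas
\[
\gamma_{p^0}^{\mu_1}(0)
=\pi\big((\widehat\II^{-1}\mu_1)_Q(q_e)\big)\in\mathcal R_e .
\]
\item[\textbf{(b)}] Curves with different values of $\mu_1$ have disjoint
images.
\end{enumerate}
Let $p^1=(u^1,\mu_1^1+\mu_2^1)\neq p^0$ be another point satisfying
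{\upshape 1)--3)}, with neighborhood $\mathcal V_1$.
\begin{enumerate}
\item[\textbf{(c)}] If $\mu_1^0\ne\mu_1^1$ and $\mathcal V_0$,
$\mathcal V_1$ are taken disjoint, then no curve of the first family
meets a curve of the second.
\item[\textbf{(d)}] If $\mu_1^0=\mu_1^1=\bar\mu$, then
$\gamma_{p^0}^{\bar\mu}(0)=\gamma_{p^1}^{\bar\mu}(0)$ and
$\gamma_{p^0}^{\bar\mu}((0,1])\cap\gamma_{p^1}^{\bar\mu}((0,1])
=\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: existence.} Since $\Gamma=\cG$ at $\tau=0$, conditions
1)--3) allow us to apply the implicit function theorem at $(0,p^0)$ to
\begin{equation}\label{system}
\partial_uF=0,\qquad\Gamma=0 .
\end{equation}
We obtain a smooth solution $(u,\mu_2)(\tau,\mu_1)$, for
$|\tau|\le\epsilon$ and $\mu_1\in\mathcal V_0$, which equals
$(u^0,\mu_2^0)$ at $(0,\mu_1^0)$.

Along this solution $\Pi_2[\zeta,\beta]=0$, by \eqref{equations}. After
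shrinking $\epsilon$ and $\mathcal V_0$, the pair $(\zeta,\beta)$ is as
close as we wish to $(\zeta^0,\mu_1^0)$, so Lemmas \ref{regular} and
\ref{commutator} give $[\zeta,\beta]=0$. Thus $\dd V_\zeta(q)$ vanishes
on $\fg\cdot q$ by \eqref{orbit}, and on $\operatorname{Im}T_u\sigma$ by
\eqref{equations}. For $\tau\ne0$, \eqref{span} and \eqref{criterion}
now show that $\zeta_Q(q)$ is a relative equilibrium. Its base point has
trivial isotropy. Hence so does $\zeta_Q(q)$, and
$q\notin G\cdot q_e$. For $\tau=0$, Proposition \ref{velocity} gives
$\zeta_Q(q)=(\widehat\II^{-1}\mu_1)_Q(q_e)\in\ft\cdot q_e$. So (a) holds
for
\[
\gamma_{p^0}^{\mu_1}(t)=\pi(\zeta_Q(q))\big|_{\tau=\epsilon t}.
\]

\textbf{Step 2: separation.} Suppose that points $(\tau,u,\mu)$ and
$(\tau',u',\mu')$ of $D$, with $\tau,\tau'\ge0$, give the same class:
$g\cdot\zeta_Q(q)=\zeta'_Q(q')$ for some $g\in G$. Then $g\cdot q=q'$, so
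$g\in K\subset\mathbb T$ by \eqref{slice}. Applying $\mathbf J$ gives
$\operatorname{Ad}_g\beta=\beta'$. Since $\operatorname{Ad}_g$ fixes
$\ft$ pointwise and preserves $\fk_2$, we get
\[
\mu_1=\mu_1',\qquad\tau^2\vartheta=\tau'^2\vartheta .
\]
The first equality proves (b) and (c). The second gives $\tau=\tau'$. If
$\tau>0$, it follows that $g\cdot\sigma(u)=\sigma(u')$, whence $u=u'$,
$g=e$, and $\mu_2=\mu_2'$.

The first claim of (d) follows from (a). For the second, it is now
enough that the paths $\tau\mapsto(u,\mu_2)(\tau,\bar\mu)$ belonging to
$p^0$ and $p^1$ be disjoint. We arrange this for all pairs at once. Fix
a distance on the manifold $U\times\fk_2$. By 3), there is $\rho>0$ such
that \eqref{system}, at $(\tau,\mu_1)=(0,\mu_1^0)$, has no other solution
within $2\rho$ of $(u^0,\mu_2^0)$. In Step 1, take $\epsilon$ so small
that $(u,\mu_2)(\tau,\mu_1^0)$ stays in the open ball of radius $\rho$
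about this point. The balls so chosen for $p^0$ and $p^1$ are disjoint,
since their centers are at least twice the larger radius apart.
\end{proof}

\begin{remark}
(a) In \cite{bprt} the vectors $\sigma(u)$ must avoid the set where a
certain matrix $A$ is singular, and part (d) is stated for $u^0\ne u^1$.
Neither restriction was needed above.

(b) Along our branches $\dd V_\zeta(q)=0$, so $\cG=0$ as well. By the
uniqueness in the implicit function theorem, they are the branches
defined in \cite{bprt} by the system $\partial_uF=0$, $\cG=0$.

(c) If $G$ is a torus, then $\fk_2=\{0\}$. The maps $\cG$ and $\Gamma$
and Lemmas \ref{commutator} and \ref{regular} then drop out of the proof.
\end{remark}

\end{document}
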